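\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\der}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gap}{\mathcal{G}}
\newcommand{\Rrel}{R_{\mathrm{rel}}}
\newcommand{\Lc}{L^2_{\mathrm{comp}}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
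\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[Sharp trace-norm bounds for the relative operator]{Sharp trace-norm bounds and the relative trace formula for general obstacle configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the relative operator $R_s$ formed from the $s$-th powers of the Laplacians of a family of obstacles in $\R^d$. Hofmann and Strohmaier proved a trace formula for $R_s$, $\Re s>0$, for finitely many bounded Lipschitz obstacles with Neumann or transmission conditions. We prove the bound $\norm{R_s}_1\le C\int\ell(x)^{-d-2\Re s}\,\der x$, where $\ell(x)$ is the sum of the distances from $x$ to the two nearest obstacles and $C$ depends only on $d$ and $s$. The trace formula holds whenever the integral is finite. The obstacles may be arbitrary closed sets, unbounded or infinite in number, and each may carry any self-adjoint boundary condition or material, as long as the resulting operators are non-negative.

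The bound is optimal. For Dirichlet, Neumann and transmission obstacles satisfying an interior corkscrew condition, the massless operator $R_s$, $s\notin\N$, is trace class if and only if the integral converges, and its trace norm is comparable to the integral. In the massive case we determine the optimal exponential weight.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview.}
If $A$ is the Laplacian perturbed by an obstacle and $A_0$ is the free Laplacian, the Birman--Krein formula computes $\tr(f(A)-f(A_0))$ for functions $f$ that decay at infinity. Vacuum energies call for $f(z)=z^{1/2}$, which lies outside this class. Hanisch, Strohmaier and Waters \cite{HSW} found that growing functions become admissible when there are several obstacles and the contribution of each single obstacle is subtracted. For smooth bounded Dirichlet obstacles the resulting \emph{relative operator} is trace class, and its trace is an integral of the logarithm $\Xi$ of a Fredholm determinant. Fang and Strohmaier \cite{FS} showed that this trace gives the same Casimir force as the stress energy tensor, and Strohmaier and Waters \cite{SW} treated Maxwell's equations. The work closest to ours is that of Hofmann and Strohmaier \cite{HS}, who proved the trace formula for finitely many bounded Lipschitz obstacles with Dirichlet, Neumann or transmission conditions. The trace formulas in these papers are proved with boundary layer operators, and the constants depend on the obstacles. Products $\Omega\times\R^r$ were treated by Strohmaier \cite{St} by means of a trace per unit volume.

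In physics such determinants are known from the multiple scattering formulas of Kenneth and Klich \cite{KK} and of Emig, Graham, Jaffe and Kardar \cite{EGJK}. The paper \cite{KK} proves that the determinant exists for bounded dielectric bodies, and handles a flat mirror by the method of images. Related subtractions of heat semigroups appear in the cluster estimates of Kostrykin and Schrader \cite{KS} and in Schaden's work on many-body Casimir energies \cite{Sch}.

In this paper we ask for which configurations the relative operator is trace class, and how large it is. We bound its trace norm by one geometric integral, with a constant that is independent of the shape, size and number of the obstacles and of the boundary conditions. This gives the trace formula for rough bodies, for mixtures of boundary conditions and materials, for a body facing an arbitrary infinite wall, and for infinite families. We then prove a matching lower bound for the boundary conditions considered in \cite{HS}. The proofs need neither layer potentials nor expansions of the resolvent at zero energy.

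\subsection{Setting and main results.}
Let $d\ge1$. Our obstacles are black boxes in the spirit of Sj\"ostrand and Zworski \cite{SZ}, without any compactness assumption.

\begin{definition}
An \emph{obstacle} is a non-empty closed set $K\subset\R^d$ together with a self-adjoint operator in $L^2(\R^d)$ which extends $-\Delta|_{C_c^\infty(\R^d\setminus K)}$. A \emph{configuration} is a family $(K_i,A_i)_{i\in I}$ of obstacles, where $I=\{1,\dots,M\}$ with $M\ge2$ or $I=\N=\{1,2,\dots\}$, such that $\dist(K_i,K_j)\ge\delta$ for some $\delta>0$ and all $i\neq j$.
\end{definition}

For $J\subset I$ let $A_J$ be the self-adjoint operator which agrees with $A_j$ near $K_j$ for $j\in J$ and with $-\Delta$ elsewhere. It is constructed in Section \ref{sec:operators}. We write $A_0=A_\emptyset$ and $A=A_I$. The configuration is \emph{stable} if $A_J\ge0$ for all $J\subset I$.

An obstacle is \emph{classical} if $K_i=\overline{\Omega_i}$ for an open set $\Omega_i$ whose boundary has measure zero, and $A_i$ is generated by one of the following quadratic forms:
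\begin{itemize}
\item[(D)] $\int|\nabla u|^2$ on $H^1_0(\R^d\setminus\partial\Omega_i)$;
\item[(N)] $\int|\nabla u|^2$ on $H^1(\R^d\setminus\partial\Omega_i)$;
\item[(T)] $a_i\int_{\Omega_i}|\nabla u|^2+\int_{\R^d\setminus\Omega_i}|\nabla u|^2$ on $H^1(\R^d)$, with a constant $a_i>0$.
\end{itemize}
The type may vary with $i$. Configurations of classical obstacles are stable. They include those of \cite{HS}, in units where the exterior wave speed $\kappa_+$ is one and with $a_i=\kappa_-^2$.

For $m\ge0$ and $\Re s>0$ the relative operator is
\begin{equation}\label{eq:Rs}
R_s=(A+m^2)^s-(A_0+m^2)^s-\sum_{i\in I}\big[(A_i+m^2)^s-(A_0+m^2)^s\big].
\end{equation}
We regard it as a sesquilinear form on the space $\Lc$ of compactly supported $L^2$-functions, obtained by replacing $(z+m^2)^s$ with $(z+m^2)^se^{-tz}$ and letting $t\downarrow0$. By Proposition \ref{prop:representation} this limit exists for every stable configuration, and it agrees with \eqref{eq:Rs} on functions that lie in the domains of all the terms. In the classical case these include $C_c^\infty(\R^d\setminus\bigcup_i\partial\Omega_i)$, so $R_s$ is the operator of \cite{HSW,HS}. It vanishes for $s\in\N$.

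The geometry enters through the \emph{gap function} and the \emph{gap integral}
\[
\ell(x)=\min_{i\neq j}\big(\dist(x,K_i)+\dist(x,K_j)\big),\qquad
\Gap(\sigma,\mu)=\int_{\R^d}\frac{e^{-\mu\ell(x)}}{\ell(x)^{d+2\sigma}}\,\der x .
\]

\begin{theorem}\label{thm:upper}
Let $\sigma=\Re s>0$, $m\ge0$ and $0<\vartheta<1$. For every stable configuration with $\Gap(\sigma,\vartheta m)<\infty$ the form $R_s$ extends to a trace-class operator on $L^2(\R^d)$, and
\[
\norm{R_s}_1\le C\,\Gap(\sigma,\vartheta m),
\]
where $C$ depends only on $d$, $s$ and $\vartheta$.
\end{theorem}

The hypothesis holds for all $\Re s>0$ and $m\geq0$ if there are finitely many obstacles and at most one is unbounded, because then $\ell(x)\ge c(1+|x|)$. The separation $\delta>0$ is no additional restriction here, since convergence of the gap integral forces the Lipschitz function $\ell$ to have a positive lower bound.

To compute the trace, fix smooth real functions $\chi_i$ which equal one on the $\delta/8$-neighbourhood of $K_i$, are supported in its $\delta/4$-neighbourhood, and have derivatives of each order bounded uniformly in $i$. For $k>0$ let $\bM(k)$ be the operator matrix on $\bigoplus_{i\in I}L^2(\R^d)$ with entries
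\[
\bM_{ii}(k)=0,\qquad \bM_{ij}(k)=[-\Delta,\chi_i]\big((A_j+k^2)^{-1}-(A_0+k^2)^{-1}\big),\quad i\ne j .
\]
It involves only the resolvents of the single obstacles, and is a version of the multiple scattering matrix of \cite{KK,EGJK}.

\begin{theorem}\label{thm:trace}
Under the assumptions of Theorem \ref{thm:upper}, $\bM(k)$ is trace class for $k>m$, and $\det(1-\bM(k))$ is positive and independent of the $\chi_i$. With $\Xi(\rmi k)=\log\det(1-\bM(k))$ we have the absolutely convergent representation
\[
\tr R_s=\frac{2s}{\pi}\sin(\pi s)\int_m^\infty k\,(k^2-m^2)^{s-1}\,\Xi(\rmi k)\,\der k .
\]
\end{theorem}

In the setting of \cite{HS} the function $\Xi$ coincides with the functions $\Xi_D$, $\Xi_N$, $\Xi_T$ defined there by boundary layer operators; see Section \ref{sec:determinant}.

A lower bound must exclude invisible obstacles such as $A_i=A_0$.

\begin{definition}
Let $0<\theta<1$. A configuration of classical obstacles is \emph{$\theta$-thick} if
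\begin{enumerate}
\item for all $i$, all $y\in K_i$ and $0<r\le\ell(y)$, the set $\Omega_i\cap B(y,r)$ contains a ball of radius $\theta r$;
\item $\min(a_i,1/a_i)\le1-\theta$ for all obstacles of type \textup{(T)}.
\end{enumerate}
\end{definition}

Finitely many bounded Lipschitz domains with $a_i\ne1$ are $\theta$-thick for some $\theta$, and $\theta$ does not degenerate as the bodies are moved towards each other.

\begin{theorem}\label{thm:lower}
Let $\sigma=\Re s>0$, $s\notin\N$, $m\ge0$ and $\vartheta>1$. If the configuration is $\theta$-thick and $R_s$ extends to a trace-class operator, then
\[
\norm{R_s}_1\ge c\,\Gap(\sigma,\vartheta m),
\]
where $c>0$ depends only on $d$, $s$, $\vartheta$ and $\theta$.
\end{theorem}

For $m>0$ the weight $e^{-m\ell}$ is thus the critical one. We make no claim at the endpoint $\vartheta=1$. For $m=0$ the two bounds meet.

\begin{corollary}\label{cor:iff}
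Let $m=0$, $\Re s>0$ and $s\notin\N$. For a $\theta$-thick configuration, $R_s$ is trace class if and only if $\ell^{-d-2\Re s}\in L^1(\R^d)$. In that case
\[
\norm{R_s}_1\asymp\int_{\R^d}\ell(x)^{-d-2\Re s}\,\der x
\]
with constants depending only on $d$, $s$ and $\theta$.
\end{corollary}

For two obstacles the trace itself has this size. This applies in particular to the Casimir energy $\frac12\tr R_{1/2}$. Put $\varsigma_i=1$ for type (N) and for type (T) with $a_i<1$, and $\varsigma_i=-1$ otherwise.

\begin{theorem}\label{thm:energy}
Let $m=0$ and $0<s<1$. For a $\theta$-thick configuration of two obstacles with $\Gap(s,0)<\infty$ we have $-\varsigma_1\varsigma_2\tr R_s\asymp\Gap(s,0)$, with constants depending only on $d$, $s$ and $\theta$.
\end{theorem}

That the signs of the single scatterers govern the sign of the energy is familiar in physics \cite{KK,RKE}. The content of Theorem \ref{thm:energy} is the uniform two-sided estimate.

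\subsection{Notation and conventions.}
We write $K_J=\bigcup_{j\in J}K_j$ and $d_i=\dist(\cdot,K_i)$. A statement holds \emph{near} a set $F$ if it holds on $\{\dist(\cdot,F)<r\}$ for some $r>0$. A \emph{cutoff} is a real smooth function which is bounded together with all its derivatives. We put $C_i=[-\Delta,\chi_i]$.

The spectral parameter of \cite{HS} is $\lambda=\rmi k$. We take $k$ in the sector
\[
\Sigma=\{k\in\C\setminus\{0\}:|\arg k|\le\pi/3\},
\]
where $\Re k\ge|k|/2$, and we write
\[
L=-\Delta+k^2,\qquad G_J=(A_J+k^2)^{-1},\qquad S_J=G_J-G_0,\qquad \Rrel(k)=S_I-\sum_{i\in I}S_i .
\]
The kernel of $G_0$ is $g_k(x-y)$. The $L^2$-norm and the operator norm are denoted by $\norm{\cdot}$, and the trace norm by $\norm{\cdot}_1$. We use the standard properties of traces and Fredholm determinants found in \cite{Si}. Positive constants $C,c$ may change between occurrences, and $f\asymp g$ means $cg\le f\le Cg$.

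\section{Obstacle operators.}\label{sec:operators}

\subsection{Assembling obstacles.}
We use two elementary facts. First, every $w\in H^2(\R^d)$ which vanishes near $K_i$ is an $H^2$-limit of functions in $C_c^\infty(\R^d\setminus K_i)$. Hence $w\in D(A_i)$ and $A_iw=-\Delta w$. Second, if $F$ is closed, $u\in L^2(\R^d)$ and $\Delta u\in L^2(\R^d\setminus F)$, then interior regularity shows that $u$ is in $H^2$ on $\{\dist(\cdot,F)>r\}$ for every $r>0$. This applies to $u\in D(A_i)$ and $F=K_i$, since $A_iu=-\Delta u$ off $K_i$.

Given $J\subset I$, put $\chi_0=1-\sum_{j\in J}\chi_j$ and define
\[
A_Ju=\sum_{j\in J\cup\{0\}}A_j(\chi_ju)
\]
on the set of all $u\in L^2(\R^d)$ with $\chi_ju\in D(A_j)$ for $j\in J\cup\{0\}$ and $\sum_j\norm{A_j\chi_ju}^2<\infty$. Then $A_Ju=-\Delta u$ off $K_J$, and $A_Ju=A_j\chi_ju$ near $K_j$. The two facts above give the following locality property. Let $J'\subset J$, and let $\zeta$ be a cutoff which equals one near $K_{J'}$ and zero near $K_{J\setminus J'}$. If $B$ is either of $A_J$, $A_{J'}$ and $u\in D(B)$, then $\zeta u$ lies in both domains and
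\begin{equation}\label{eq:locality}
A_J\zeta u=A_{J'}\zeta u=\zeta Bu+[-\Delta,\zeta]u .
\end{equation}
They also show that $A_J$ does not depend on the choice of the $\chi_j$.

\begin{lemma}\label{lem:gluing}
The operator $A_J$ is self-adjoint, and $A_{J\cap\{1,\dots,n\}}\to A_J$ in the strong resolvent sense as $n\to\infty$. A configuration of classical obstacles is stable.
\end{lemma}

\begin{proof}
For $j\in J\cup\{0\}$ choose a cutoff $\tilde\chi_j$ equal to one near $\supp\chi_j$ and to zero near $K_{J\setminus\{j\}}$. For $u,v\in D(A_J)$, \eqref{eq:locality} gives
\begin{equation}\label{eq:symmetry}
\langle A_Ju,v\rangle=\sum_j\langle A_j\chi_ju,\tilde\chi_jv\rangle=\sum_j\langle\chi_ju,A_Jv\rangle=\langle u,A_Jv\rangle .
\end{equation}
Now let $A_J^*v=f$. Then $-\Delta v=f$ off $K_J$, so $\chi_0v\in H^2$ and $\sum_{j\in J}\norm{C_jv}^2<\infty$. For $j\in J$ and $w\in D(A_j)$ we have
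\[
\langle A_jw,\chi_jv\rangle=\langle A_J\chi_jw-C_jw,v\rangle=\langle w,\chi_jf+C_jv\rangle .
\]
Thus $\chi_jv\in D(A_j)$ and $A_j\chi_jv=\chi_jf+C_jv$. Hence $v\in D(A_J)$.

For $u\in D(A_J)$ put $u_n=u-\sum_{j\in J,\,j>n}\chi_ju$. By \eqref{eq:locality}, $u_n\to u$ and $A_{J\cap\{1,\dots,n\}}u_n\to A_Ju$. This implies strong resolvent convergence.

It therefore suffices to check stability for finite $J$. Let $a=a_j$ on the obstacles $j\in J$ of type (T) and $a=1$ elsewhere. The first equality in \eqref{eq:symmetry} gives
\[
\langle A_Ju,u\rangle=\sum_j\int a\,\nabla(\chi_ju)\cdot\nabla\bar u=\int a\,|\nabla u|^2\ge0 .\qedhere
\]
\end{proof}

The last computation applies equally to bounded measurable uniformly positive coefficient matrices, non-negative potentials and non-negative Robin terms. In the setting of \cite{HS}, the operator defined by the quadratic form of the whole configuration is self-adjoint and contained in $A$, so it equals $A$. From now on all configurations are stable.

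\subsection{Resolvent differences.}

\begin{lemma}\label{lem:S}
Let $k\in\Sigma$ and $\emptyset\neq J\subset I$.
\begin{enumerate}
\item We have $\norm{G_J}\le2|k|^{-2}$ and $LS_Jf=0$ off $K_J$. If $w\in H^2$ vanishes near $K_J$, then $S_JLw=0$.
\item Let $0<\vartheta<1$. If the supports of $u,v\in\Lc$ have distance at least $D>0$ and $D'>0$, respectively, from $K_J$, then
\[
|\langle S_Ju,v\rangle|\le C_{d,\vartheta}\,|k|^{-2}(DD')^{-d/2}e^{-\vartheta(D+D')\Re k}\norm{u}_{L^1}\norm{v}_{L^1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from the spectral theorem and the construction of $A_J$. Applying Lemma \ref{lem:interior} to $S_J(k)^*f=S_J(\bar k)f$ at the points of $\supp u$, we get by duality
\[
\norm{S_Ju}\le C|k|^{-2}D^{-d/2}e^{-\vartheta D\Re k}\norm{u}_{L^1}.
\]
A second application, to $S_Ju$ at the points of $\supp v$, gives (2).
\end{proof}

\begin{lemma}\label{lem:definite}
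Let the configuration be $\theta$-thick and $k>0$. Then $\varsigma_iS_i\ge0$. If $h\in L^2(\R^d)$ vanishes on $\Omega_i$, then
\[
\varsigma_i\langle S_ih,h\rangle\ge\theta\int_{\Omega_i}|\nabla G_0h|^2 .
\]
\end{lemma}

\begin{proof}
The first statement is the monotonicity of the resolvent in the quadratic form. Put $u=G_0h$ and $u_i=G_ih$. For types (D) and (N) one of the forms of $A_0$, $A_i$ is a restriction of the other. The weak equations for $u$ and $u_i$ therefore give
\[
\varsigma_i\langle S_ih,h\rangle=\int_{\R^d\setminus\partial\Omega_i}\big(|\nabla(u-u_i)|^2+k^2|u-u_i|^2\big).
\]
The interior decouples, so $u_i=0$ on $\Omega_i$ and the claim follows.

For type (T) let $a=a_i$ on $\Omega_i$ and $a=1$ elsewhere. Then
\[
\langle G_ih,h\rangle=\sup_{v\in H^1}\int\Big(2\Re(\nabla u\cdot\nabla\bar v+k^2u\bar v)-a|\nabla v|^2-k^2|v|^2\Big).
\]
Taking $v=u$ gives $\langle S_ih,h\rangle\ge(1-a_i)\int_{\Omega_i}|\nabla u|^2$. Maximising the integrand pointwise gives $\langle S_ih,h\rangle\le(a_i^{-1}-1)\int_{\Omega_i}|\nabla u|^2$. These settle the cases $a_i<1$ and $a_i>1$.
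\end{proof}

\section{The gap function.}

Put $\ell_i=d_i+\dist(\cdot,K_{I\setminus\{i\}})$. The functions $\ell_i$ and $\ell=\min_i\ell_i$ are $2$-Lipschitz and at least $\delta$. For $y\in K_i$ we have $\ell(y)=\dist(y,K_{I\setminus\{i\}})$. The first lemma is the reason why our constants do not depend on the number of obstacles.

\begin{lemma}\label{lem:sum}
For $\sigma>0$, $\mu\ge0$ and $0<\vartheta<1$,
\[
\sum_{i\in I}\int_{\R^d}\ell_i^{-d-2\sigma}e^{-\mu\ell_i}\,\der x\le C_{d,\sigma,\vartheta}\,\Gap(\sigma,\vartheta\mu).
\]
\end{lemma}

\begin{proof}
The sets $U_i=\{d_i<\dist(\cdot,K_{I\setminus\{i\}})\}$ are disjoint. Fix $0<\epsilon\le1/3$ with $1+2\epsilon\le1/\vartheta$. Given $i$ and $x$, let $y$ be a nearest point of $K_i$. Then $\ell(y)\le\ell_i(x)$ and $|x-y|\le\ell_i(x)$. The ball $B(y,\epsilon\ell(y))$ lies in $U_i$, the integral of $\ell^{-d}$ over it is at least $c\epsilon^d$, and its points $z$ satisfy
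\[
\vartheta\ell(z)\le\ell_i(x),\qquad\ell(z)+|x-z|\le3\ell_i(x).
\]
Hence
\[
\frac{e^{-\mu\ell_i(x)}}{\ell_i(x)^{d+2\sigma}}\le C\int_{U_i}\frac{e^{-\vartheta\mu\ell(z)}}{\ell(z)^d\,(\ell(z)+|x-z|)^{d+2\sigma}}\,\der z .
\]
The integral of the right-hand side over $x$ is $C\int_{U_i}\ell^{-d-2\sigma}e^{-\vartheta\mu\ell}$. Now sum over $i$.
\end{proof}

In particular the hypothesis of Theorem \ref{thm:upper} implies
\begin{equation}\label{eq:expsum}
\sum_{i\in I}\int_{\R^d}e^{-\mu\ell_i}\,\der x<\infty\qquad\text{for all }\mu>m .
\end{equation}

The second lemma says that the gap integral is controlled by the places where the gap is almost locally minimal. Fix $\sigma>0$ and put $p=d/\sigma$. For $0<\epsilon<1/2$ we call $y\in\R^d$ an \emph{$\epsilon$-neck} if
\begin{equation}\label{eq:neck}
\ell(z)\ge(1-\epsilon)\,\ell(y)\min\Big\{1,\Big(\frac{5\ell(y)}{|z-y|}\Big)^p\Big\}\qquad\text{for all }z\ne y .
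\end{equation}

\begin{lemma}\label{lem:necks}
There is a countable family of $\epsilon$-necks $y_\nu$ such that, with $\ell_\nu=\ell(y_\nu)$, the balls $B(y_\nu,2\ell_\nu)$ are disjoint and
\[
\Gap(\sigma,\mu)\le C_{d,\sigma,\epsilon}\sum_\nu\ell_\nu^{-2\sigma}e^{-(1-\epsilon)\mu\ell_\nu}\qquad\text{for all }\mu\ge0 .
\]
\end{lemma}

\begin{proof}
Take a maximal family of necks for which these balls are disjoint. Let $x=x_0\in\R^d$. If $x_j$ is not a neck, there is a point $x_{j+1}$ with
\[
\ell(x_{j+1})<(1-\epsilon)\ell(x_j),\qquad|x_{j+1}-x_j|<5\ell(x_j)\big(\ell(x_j)/\ell(x_{j+1})\big)^{1/p}.
\]
Since $\ell\ge\delta$, this sequence ends at a neck $y$. Summing a geometric series we find
\[
\ell(y)\le\ell(x),\qquad|x-y|\le5\epsilon^{-1}\ell(x)\big(\ell(x)/\ell(y)\big)^{1/p}.
\]
By maximality $|y-y_\nu|\le4\max(\ell(y),\ell_\nu)$ for some $\nu$. Applying \eqref{eq:neck} at the point with the larger gap shows that $\min(\ell(y),\ell_\nu)\ge(1-\epsilon)\max(\ell(y),\ell_\nu)$. Therefore
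\[
\ell(x)\ge(1-\epsilon)\ell_\nu,\qquad\ell(x)\ge c\,\ell_\nu\big(1+|x-y_\nu|/\ell_\nu\big)^{p/(p+1)}.
\]
We use the first inequality in the exponential and the second in the power. Since $(d+2\sigma)p/(p+1)>d$, the set of $x$ satisfying both for a given $\nu$ contributes at most $C\ell_\nu^{-2\sigma}e^{-(1-\epsilon)\mu\ell_\nu}$ to $\Gap(\sigma,\mu)$.
\end{proof}

\section{Trace-norm bounds on the relative resolvent.}

\subsection{Two groups of obstacles.}
For disjoint non-empty sets $J_1,J_2\subset I$ put
\[
X(J_1,J_2)=S_{J_1\cup J_2}-S_{J_1}-S_{J_2}.
\]

\begin{proposition}\label{prop:two}
Let $\rho=\dist(\cdot,K_{J_1})+\dist(\cdot,K_{J_2})$, $0<\vartheta<1$ and $0<\eta\le1$. For all $k\in\Sigma$,
\begin{align}
\norm{X(J_1,J_2)}&\le C_{d,\delta}\,|k|^{-2}e^{-c\delta|k|},\label{eq:two-op}\\
\norm{X(J_1,J_2)}_1&\le C_{d,\vartheta,\eta}\,|k|^{-2}\int_{\R^d}\rho^{-d}\,(|k|\rho)^{-\eta}\,e^{-\vartheta\rho\Re k}\,\der x .\label{eq:two-tr}
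\end{align}
\end{proposition}

\begin{proof}
In this proof the subscripts $1$, $2$ and $12$ stand for $J_1$, $J_2$ and $J_1\cup J_2$, and $X=X(J_1,J_2)$.

\textbf{A resolvent identity.} Let $\zeta_1$ be any cutoff equal to one near $K_1$ and to zero near $K_2$, and let $\zeta_2$ be any cutoff with the opposite properties. Put $Z_j=[-\Delta,\zeta_j]$ and $E_j=\zeta_j-G_0Z_j$. The function $(1-\zeta_1-\zeta_2)S_{12}f$ lies in $H^2$, and $L$ maps it to $-(Z_1+Z_2)S_{12}f$. Hence $S_{12}=(E_1+E_2)S_{12}$. In the same way
\begin{equation}\label{eq:outgoing}
S_j=(\zeta_j-G_0Z_j)S_j=E_jS_j .
\end{equation}
So $X=\sum_jE_j(G_{12}-G_j)$. By \eqref{eq:locality} we have $\zeta_j(G_{12}-G_j)=G_jZ_j(G_{12}-G_j)$. Therefore
\begin{equation}\label{eq:key}
X=S_1Z_1(G_{12}-G_1)+S_2Z_2(G_{12}-G_2).
\end{equation}
The two terms are treated alike, and we consider the first. Its matrix elements are
\begin{equation}\label{eq:matrix}
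\langle S_1Z_1(G_{12}-G_1)f,g\rangle=\int(Z_1v)\,\bar w,\qquad v=(G_{12}-G_1)f,\quad w=S_1^*g .
\end{equation}
Here $\norm v\le4|k|^{-2}\norm f$ and $\norm w\le4|k|^{-2}\norm g$. Moreover $Lv=0$ off $K_{12}$ and $L\bar w=0$ off $K_1$.

\textbf{Choice of the cutoff.} Fix $\vartheta'<1$ and $0<\epsilon\le1/100$ such that $\vartheta_1:=(1-16\epsilon)\vartheta'\ge(1+2\epsilon)\vartheta$. We use a partition of unity of Whitney type. Choose a maximal family of points $x_\nu$ such that the balls $B(x_\nu,r_\nu/8)$ are disjoint, where $\rho_\nu=\rho(x_\nu)$ and $r_\nu=\epsilon\rho_\nu$. Put $B_\nu=B(x_\nu,r_\nu)$. Since $\rho$ is $2$-Lipschitz, the concentric balls $\frac12B_\nu$ cover $\R^d$, and the balls $2B_\nu$ have overlap bounded in terms of $d$. Hence there are real $\psi_\nu\in C_c^\infty(B_\nu)$ with $\sum_\nu\psi_\nu=1$ and $|\partial^\alpha\psi_\nu|\le C_\alpha r_\nu^{-|\alpha|}$.

Let $\zeta_1$ be the sum of those $\psi_\nu$ for which $d_2(x_\nu)\ge10r_\nu$. Then $|\partial^\alpha\zeta_1|\le C\rho^{-|\alpha|}$. Since $|\rho-\rho_\nu|\le2\epsilon\rho_\nu$ on $B_\nu$, we have $\zeta_1=0$ where $d_2<8\epsilon\rho$ and $\zeta_1=1$ where $d_2>12\epsilon\rho$. Thus $\zeta_1$ is admissible in \eqref{eq:key}. Insert $\sum\psi_\nu$ into \eqref{eq:matrix}. Only balls meeting $\supp\nabla\zeta_1$ contribute, and on such a ball
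\[
d_2\ge5r_\nu,\qquad d_1\ge(1-16\epsilon)\rho_\nu .
\]

\textbf{Operator norm.} Lemma \ref{lem:interior}, applied on balls of radius $r_\nu$, bounds the $\nu$-th term by
\[
C\rho_\nu^{-2}e^{-c\rho_\nu|k|}\norm v_{L^2(2B_\nu)}\norm w_{L^2(2B_\nu)}.
\]
Summing over $\nu$ gives \eqref{eq:two-op} for $|k|\ge1$. For $|k|\le1$ it follows from the trivial bound
\begin{equation}\label{eq:trivial}
\norm X\le8|k|^{-2}.
\end{equation}

\textbf{Trace norm.} For $w$ we may use Lemma \ref{lem:interior} with radius $(1-16\epsilon)\rho_\nu$. On $B_\nu$ we obtain
\[
|Z_1v|\le C\rho_\nu^{-2-d/2}\norm v,\qquad|\partial^\alpha w|\le C_\alpha\rho_\nu^{-|\alpha|-d/2}e^{-\vartheta_1\rho_\nu\Re k}\norm w .
\]
Expand $\psi_\nu w=\sum_{n\in\Z^d}c_{\nu n}(g)e^{\rmi\pi n\cdot x/r_\nu}$ on the cube circumscribed about $B_\nu$. The coefficients are linear in $g$, and integration by parts gives, for every $N$,
\[
|c_{\nu n}(g)|\le C_N(1+|n|)^{-N}\rho_\nu^{-d/2}e^{-\vartheta_1\rho_\nu\Re k}\norm w .
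\]
So \eqref{eq:matrix} is the sum of the rank-one forms $\overline{c_{\nu n}(g)}\int_{B_\nu}(Z_1v)e^{-\rmi\pi n\cdot x/r_\nu}\der x$. With $t_\nu=|k|\rho_\nu$ their norms are at most
\[
C_N|k|^{-2}\,t_\nu^{-2}(1+|n|)^{-N}e^{-\vartheta_1\rho_\nu\Re k}.
\]
The factor $t_\nu^{-2}$ is too singular at low energy, but \eqref{eq:trivial} allows us to truncate it. Applying Lemma \ref{lem:rank} to the expansion of both terms of \eqref{eq:key} together, we get
\[
|k|^2\norm X_1\le C_N\sum_\nu\sum_{n\in\Z^d}\min\big\{1,\,t_\nu^{-2}(1+|n|)^{-N}e^{-\vartheta_1\rho_\nu\Re k}\big\}.
\]
Take $N\ge2d/\eta$. The inner sum is at most $Ct_\nu^{-2d/N}$ if $t_\nu\le1$, and at most $Ct_\nu^{-2}e^{-\vartheta_1\rho_\nu\Re k}$ if $t_\nu\ge1$. In both cases it is bounded by
\[
Ct_\nu^{-\eta}e^{-\vartheta_1\rho_\nu\Re k}\le C\int_{B_\nu}\rho^{-d}(|k|\rho)^{-\eta}e^{-\vartheta\rho\Re k}\,\der x .
\]
Summing over $\nu$ proves \eqref{eq:two-tr}.
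\end{proof}

\subsection{Arbitrary configurations.}
Write $I_n=\{1,\dots,n\}$, and $X_i=X(\{i\},I_{i-1})$ for $i\ge2$. The relative resolvent of the first $n$ obstacles is the telescoping sum
\begin{equation}\label{eq:telescope}
S_{I_n}-\sum_{i=1}^nS_i=\sum_{i=2}^nX_i .
\end{equation}

\begin{proposition}\label{prop:representation}
Let $u,v\in\Lc$, $m\ge0$ and $\Re s>0$. The series defining $\langle\Rrel(k)u,v\rangle$ converges absolutely, the limit defining $\langle R_su,v\rangle$ exists, and
\begin{equation}\label{eq:representation}
\langle R_su,v\rangle=-\frac{2\sin(\pi s)}{\pi}\int_m^\infty k\,(k^2-m^2)^s\,\langle\Rrel(k)u,v\rangle\,\der k .
\end{equation}
If $u$ lies in the domain of each term of \eqref{eq:Rs}, the limit may be taken term by term.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $u$, $v$ and the configuration. Put
\[
b(k)=|k|^{-2}\big(1+\big|\log|k|\big|\big)e^{-c|k|}
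\]
with $c>0$ small. We claim that $|\langle\Rrel(k)u,v\rangle|\le Cb(k)$ on $\Sigma$. For finite $I$ this follows from \eqref{eq:telescope} and \eqref{eq:two-op}. For $I=\N$ let $D_i$ be the distance from $K_i$ to $\supp u\cup\supp v$. By separation, $O(r^d)$ indices have $D_i\le r$, for $r\ge1$. Choose $n$ with $D_i\ge1$ for $i>n$. Lemma \ref{lem:S} and a dyadic summation give
\begin{equation}\label{eq:tail}
\sum_{i>n}|\langle S_iu,v\rangle|\le C|k|^{-2}\sum_{i>n}D_i^{-d}e^{-D_i|k|/2}\le Cb(k).
\end{equation}
The rest of $\Rrel$ is $\sum_{i=2}^nX_i+X(I_n,I\setminus I_n)+S_{I\setminus I_n}$, to which \eqref{eq:two-op} and Lemma \ref{lem:S} apply. This proves the claim.

Let $f_t(z)=(z+m^2)^se^{-tz}$, and let $\Gamma\subset\Sigma$ consist of the rays $m+e^{\pm\rmi\pi/3}(0,\infty)$, oriented upwards. Cauchy's formula and the spectral theorem give the norm convergent integral
\[
f_t(A_J)=\frac1{\pi\rmi}\int_\Gamma f_t(-k^2)\,G_J(k)\,k\,\der k .
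\]
On $\Gamma$ we have $|f_t(-k^2)|\le C|k|^{2\Re s}$ uniformly for $0<t\le1$, and $|k|^{2\Re s+1}b(k)$ is integrable. By dominated convergence we may first sum over $i$ and then let $t\downarrow0$. This gives
\[
\langle R_su,v\rangle=\frac1{\pi\rmi}\int_\Gamma(m^2-k^2)^s\,\langle\Rrel(k)u,v\rangle\,k\,\der k .
\]
Now fold the upper and lower rays onto $(m,\infty)$. The respective boundary values of $(m^2-k^2)^s$ are $e^{\mp\rmi\pi s}(k^2-m^2)^s$, and \eqref{eq:representation} follows. The last assertion holds because, by \eqref{eq:tail}, the series over $i$ converges uniformly in $t$.
\end{proof}

\begin{proposition}\label{prop:integrated}
Under the assumptions of Theorem \ref{thm:upper}, $\Rrel(k)=\sum_{i\ge2}X_i(k)$ converges absolutely in trace norm for $k>m$, and
\[
\int_m^\infty k\,(k^2-m^2)^\sigma\sum_{i\ge2}\norm{X_i(k)}_1\,\der k\le C_{d,\sigma,\vartheta}\,\Gap(\sigma,\vartheta m).
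\]
\end{proposition}

\begin{proof}
For $X_i$ we have $\rho\ge\ell_i$, so \eqref{eq:two-tr} holds with $\ell_i$ in place of $\rho$. Convergence for $k>m$ follows from \eqref{eq:expsum} by taking the exponent in \eqref{eq:two-tr} close to one. The sum is $\Rrel(k)$ by \eqref{eq:telescope} and Lemma \ref{lem:gluing}.

Next use \eqref{eq:two-tr} with exponent $\beta=\vartheta^{1/3}$ and $\eta=\min(1,\sigma)$. For $l>0$,
\[
\int_m^\infty k^{2\sigma-1}(kl)^{-\eta}e^{-\beta kl}\,\der k=l^{-2\sigma}\int_{ml}^\infty t^{2\sigma-\eta-1}e^{-\beta t}\,\der t\le Cl^{-2\sigma}e^{-\beta^2ml}.
\]
The integral in the statement is therefore at most $C\sum_i\int\ell_i^{-d-2\sigma}e^{-\beta^2m\ell_i}$. Lemma \ref{lem:sum} bounds this by $C\Gap(\sigma,\beta^3m)$.
\end{proof}

\section{Trace of the relative resolvent.}\label{sec:determinant}

Throughout this section the assumptions of Theorem \ref{thm:upper} are in force.

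\begin{lemma}\label{lem:M}
The family $\bM(k)$ is holomorphic in trace norm in a neighbourhood of $(m,\infty)$, and $\norm{\bM(k)}_1\to0$ as $k\to+\infty$.
\end{lemma}

\begin{proof}
Take a partition of unity $(\psi_Q)$ consisting of lattice translates of one function, supported in cubes $Q$ of diameter $\delta/100$. Each $Q$ meets at most one of the sets $\supp\chi_i$. If it does and $j\ne i$, then $\dist(Q,K_j)\ge\max\{\delta/2,\,\sup_Q\ell_j-\delta\}$.

Let $\mu'>\mu>m$, $k\in\Sigma$ and $\Re k\ge\mu'$. By Lemma \ref{lem:interior}, each derivative of $\psi_QC_iS_jf$ is bounded by $C|k|^{-2}e^{-\mu\dist(Q,K_j)}\norm f$. Expanding in a Fourier series on $Q$ gives $\norm{\psi_QC_iS_j}_1\le C|k|^{-2}e^{-\mu\dist(Q,K_j)}$. Hence
\[
\sum_{i\ne j}\norm{C_iS_j}_1\le C|k|^{-2}\sum_j\int e^{-\mu\ell_j}\,\der x ,
\]
with $C$ independent of $k$. This is finite by \eqref{eq:expsum}. A weakly holomorphic family which is locally bounded in trace norm is holomorphic in trace norm.
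\end{proof}

\begin{proposition}\label{prop:det}
For $k>m$ we have $\det(1-\bM(k))>0$ and
\begin{equation}\label{eq:Xi}
\Xi(\rmi k)=-\int_k^\infty2t\,\tr\Rrel(t)\,\der t .
\end{equation}
\end{proposition}

\begin{proof}
First let $I$ be finite. Put $\iota f=(f,\dots,f)$, $\bO=\iota\iota^*-1$, $\bS=\bigoplus_iS_i$ and $\bC=\bigoplus_iC_i$. Then $\bM=\bC\bO\bS$.

\textbf{The resolvent.} Suppose that $h=\bM(\iota f+h)$. This means that $h_i=C_iw_i$, where $w_i=\sum_{j\ne i}S_j(f+h_j)$. Since $Lw_i=0$ near $\supp\chi_i$, we have $G_0h_i=\chi_iw_i$. So for every $i$
\[
u:=G_0f+\sum_jS_j(f+h_j)=G_i(f+h_i)+(1-\chi_i)w_i .
\]
The first expression shows that $Lu=f$ off $K_I$. The second shows that $u=G_i(f+h_i)$ near $K_i$, where $h_i=0$. Hence $u\in D(A)$ and $u=G_If$.

If $f=0$, then $u=0$. Thus $w_i=-S_ih_i$ is an $L^2$-solution of $Lw=0$ on all of $\R^d$, so $w_i=0$ and $h=0$. By the Fredholm alternative $1-\bM$ is invertible. Put $\bN=(1-\bM)^{-1}\bM=(1-\bM)^{-1}-1$. For general $f$ we may take $h=\bN\iota f$, and obtain $\Rrel=\iota^*\bS\bN\iota$. Consequently
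\begin{equation}\label{eq:trRrel}
\tr\Rrel=\tr(\bN\bS)+\tr(\bN\bO\bS).
\end{equation}

\textbf{The derivative.} Let $z=k^2$, and let $G_0$ act diagonally. From $-\partial_zS_j=G_j^2-G_0^2=S_j^2+S_jG_0+G_0S_j$ we get
\[
-\partial_z\bM=\bM\bS+\bM G_0+\bC G_0\bO\bS .
\]
The last term is trace class because the other three are. Jacobi's formula and cyclicity of the trace give
\[
\partial_z\log\det(1-\bM)=\tr(\bN\bS)+\tr\big((1+\bN)\bY\big),\qquad\bY=G_0\bM+\bC G_0\bO\bS .
\]
The diagonal blocks of $\bY$ vanish, so $\tr\bY=0$. For $i\ne j$ we have $G_0C_iS_j=\chi_iS_j$, and hence $\bY_{ij}=(\chi_i+C_iG_0)S_j$. By Lemma \ref{lem:S}(1),
\[
S_i(\chi_i+C_iG_0)=S_iL\chi_iG_0=S_i-S_iL(1-\chi_i)G_0=S_i .
\]
Thus $\bS\bY=\bS\bO\bS$, and therefore $\bN\bY=\bN\bO\bS$. Comparison with \eqref{eq:trRrel} yields $\partial_z\log\det(1-\bM)=\tr\Rrel$. Since the determinant tends to one at infinity,
\[
\det(1-\bM(k))=\exp\Big(-\int_k^\infty2t\,\tr\Rrel(t)\,\der t\Big).
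\]

If $I=\N$, apply this formula to the first $n$ obstacles and let $n\to\infty$. The left-hand side converges because the compressions of $\bM(k)$ converge in trace norm. The right-hand side converges by \eqref{eq:telescope} and Proposition \ref{prop:integrated}. Finally, the exponent is real since $\Rrel(t)$ is self-adjoint.
\end{proof}

The functions $\Xi_D$, $\Xi_N$, $\Xi_T$ of \cite{HSW,HS} vanish at $\rmi\infty$, and it is shown there that their derivative at $\lambda$ equals $-2\lambda$ times the trace of the relative resolvent. Hence they also satisfy \eqref{eq:Xi}, and they agree with $\Xi$.

\section{Lower bounds.}

In this section the configuration is $\theta$-thick.

\subsection{The relative operator at a neck.}
We show that every neck carries a large matrix element of $R_s$. The idea is to isolate the field scattered by a single obstacle, which has a sign by Lemma \ref{lem:definite}.

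\begin{proposition}\label{prop:local}
Let $\sigma=\Re s>0$, $s\notin\N$ and $\vartheta>1$. For all sufficiently small $\epsilon>0$, depending on $d,s,\vartheta,\theta$, there is $c=c(d,s,\theta,\epsilon)>0$ with the following property. If $y$ is an $\epsilon$-neck and $m\ge0$, then there are unit vectors $u,v\in L^2(B(y,2\ell(y)))$ with
\[
|\langle R_su,v\rangle|\ge c\,\ell(y)^{-2\sigma}e^{-\vartheta m\ell(y)} .
\]
\end{proposition}

\begin{proof}
By translation and dilation we may assume $y=0$ and $\ell(0)=1$. Let $\mathcal N$ be the norm of the form $R_s$ on $L^2(B(0,2))$, and let $\epsilon\le10^{-3}$. Constants may depend on $d,s,\theta,\epsilon$, except that $C_d$ depends only on $d$.

\textbf{Geometry.} By \eqref{eq:neck}, $\ell\ge1-\epsilon$ on $B(0,5)$. For $r\ge1$, points of different obstacles in $B(0,r)$ are at least $cr^{-p}$ apart. Hence
\begin{equation}\label{eq:count}
\#\{i:K_i\cap B(0,r)\ne\emptyset\}\le Cr^q,\qquad q=d(p+1).
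\end{equation}
After relabelling there are $z_1\in K_1$ and $z_2\in K_2$ with $|z_1|+|z_2|=1$. Thickness provides balls
\begin{equation}\label{eq:balls}
B_j=B(x_j,\theta\epsilon)\subset\Omega_j\cap B(z_j,\epsilon),\qquad j=1,2 .
\end{equation}
We have $\dist(B_2,K_i)\ge1-2\epsilon$ for all $i\ne2$, and $|x-x_2|\le1+2\epsilon$ for $x\in B_1$.

Let $\phi\in C_c^\infty(B_2)$ be a probability density which is radial about $x_2$. It will be specified later, and the constants do not depend on it. Fix a smooth probability density $\psi_0$, radial about $x_2$ and supported in $\{1-4\epsilon\le|x-x_2|\le1-3\epsilon\}$. Let $0\le\zeta\le1$ be a cutoff equal to one on $\{d_1\le1/4\}$ and to zero on $\{d_1\ge1/2\}$, with $C^2$-norm at most $C_d$. Put $\psi=\zeta\psi_0$. Then $\psi\in C_c^\infty(B(0,2))$, and on its support $d_1\ge\epsilon$ and $d_i\ge1/2-\epsilon$ for $i\ne1$. We study the real function
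\[
H(k)=\varsigma_1\sum_{i\ne2}\langle S_i(k)\phi,\psi\rangle,\qquad k>0 .
\]

\textbf{The size of $H$.} Let $\mathcal I(t)$ be the mean of $e^{t\omega_1}$ over $\omega\in\mathbb S^{d-1}$. For $t\geq0$ it is increasing, with $\mathcal I(0)=1$ and $c(1+t)^{-d}e^t\le\mathcal I(t)\le e^t$. If $Lw=0$ in a ball, the mean of $w$ over a concentric sphere of radius $r$ is $\mathcal I(kr)$ times its value at the centre.

Let $k\ge1$. By the mean value property, $G_0\phi$ equals $g_k(\cdot-x_2)$ outside $B_2$, up to a constant factor which is at least one. The explicit formula for $g_k$ gives $|\nabla g_k(x)|\ge ce^{-k|x|}$ for $1/2\le|x|\le2$. So Lemma \ref{lem:definite} yields
\[
\varsigma_1\langle S_1\phi,\phi\rangle\ge\theta\int_{B_1}|\nabla G_0\phi|^2\ge ce^{-(2+4\epsilon)k}.
\]
The function $S_1\phi$ solves $Lw=0$ in $B(x_2,1-2\epsilon)$. Using the mean value property again,
\[
\varsigma_1\langle S_1\phi,\psi_0\rangle\ge\frac{\mathcal I((1-4\epsilon)k)}{\mathcal I(\epsilon k)}\,\varsigma_1\langle S_1\phi,\phi\rangle\ge ce^{-(1+10\epsilon)k}.
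\]
For upper bounds we use Lemma \ref{lem:S}(2) with exponent $1-\epsilon$. It gives $|\langle S_1\phi,\psi_0\rangle|\le Ce^{-(1-2\epsilon)k}$. Together with \eqref{eq:count} it also gives
\[
|\langle S_1\phi,(1-\zeta)\psi_0\rangle|+\sum_{i\ne1,2}|\langle S_i\phi,\psi\rangle|\le Ce^{-6k/5},
\]
because $D+D'\ge5/4-2\epsilon$ in each of these terms. Put $\gamma=11\epsilon$. We conclude that for some constant $k_0\ge1$
\begin{equation}\label{eq:H}
e^{-(1+\gamma)k}\le H(k)\le e^{-(1-\gamma)k}\quad(k\ge k_0),\qquad|H(k)|\le C_0k^{-P}\quad(0<k\le k_0).
\end{equation}
The last estimate, with $P=q+2$, follows once more from Lemma \ref{lem:S}(2) and \eqref{eq:count}.

\textbf{Recovering $H$ from $R_s$.} Put $b=a_2$ if the second obstacle has type (T), and $b=0$ otherwise. Then $|b-1|\ge\frac\theta2(1+b)$. For $\varphi\in C_c^\infty(B_2)$ and $G\in\{G_I,G_2\}$ we have
\[
\langle G\varphi,\Delta\psi\rangle-b\langle G\Delta\varphi,\psi\rangle=0 .
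\]
For type (T) this holds because $A$ and $A_2$ act as $-b\Delta$ on $\varphi$ and as $-\Delta$ on $\psi$. For types (D) and (N) it holds because $G\varphi$ is supported in $K_2$. For $i\ne2$, on the other hand, Lemma \ref{lem:S}(1) gives
\[
S_i\Delta\varphi=k^2S_i\varphi,\qquad\langle S_i\varphi,\Delta\psi\rangle=k^2\langle S_i\varphi,\psi\rangle .
\]
Since $\Rrel=G_I-G_2-\sum_{i\ne2}S_i$, the choice $\varphi=(\Delta-m^2)^n\phi$ leads to
\[
\langle\Rrel\varphi,\Delta\psi\rangle-b\langle\Rrel\Delta\varphi,\psi\rangle=\varsigma_1(b-1)\,k^2(k^2-m^2)^nH(k).
\]
We insert this into \eqref{eq:representation}. As $\sin(\pi s)\ne0$, we obtain for every $n\in\N$
\begin{equation}\label{eq:moments}
\Big|\int_m^\infty k^3(k^2-m^2)^{n+s}H(k)\,\der k\Big|\le C\,\mathcal N\,\norm{(\Delta-m^2)^n\phi}_{H^2}.
\end{equation}

\textbf{Choice of $n$ and $\phi$.} If $\epsilon$ is small, Lemma \ref{lem:laplace} applies to \eqref{eq:H} with $n=n_0+\lceil\sqrt\gamma\,m\rceil$. The left-hand side of \eqref{eq:moments} is then at least $(n/e)^{2n}e^{-m}$.

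For $\phi$ we use Ehrenpreis' device of iterated convolutions. Fix a radial probability density $\omega\in C_c^\infty(B(0,1))$ and put $\omega_t=t^{-d}\omega(\cdot/t)$. Let $\phi$ be the convolution of $\omega_{\theta\epsilon/2}(\cdot-x_2)$ with $n$ copies of $\omega_{\theta\epsilon/(2n)}$. Let one factor $\Delta-m^2$ act on each copy. Young's inequality and $m\le n/\sqrt\gamma$ give
\[
\norm{(\Delta-m^2)^n\phi}_{H^2}\le C\Big(m^2+\frac{C_dn^2}{\theta^2\epsilon^2}\Big)^n\le C\Big(\frac{C_dn}{\theta\epsilon}\Big)^{2n}.
\]
Hence
\[
\mathcal N\ge c\Big(\frac{\theta\epsilon}{C_d}\Big)^{2n}e^{-m}\ge c\exp\Big(-m-2m\sqrt{11\epsilon}\,\log\frac{C_d}{\theta\epsilon}\Big).
\]
For small $\epsilon$ this is at least $ce^{-\vartheta m}$.
\end{proof}

\subsection{The determinant of two obstacles.}

\begin{proposition}\label{prop:pair}
Under the assumptions of Theorem \ref{thm:energy} we have, for all $k>0$,
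\[
-\varsigma_1\varsigma_2\,\Xi(\rmi k)\ge\frac{\theta^2}2\int_{\Omega_1}\int_{\Omega_2}|\nabla^2g_k(x-y)|^2\,\der y\,\der x .
\]
\end{proposition}

\begin{proof}
The operator $W=C_1G_0C_2$ is bounded on $L^2$, and $W^*=C_2G_0C_1$. By \eqref{eq:outgoing} with $\zeta_j=\chi_j$ we have $C_1S_2=-WS_2$ and $C_2S_1=-W^*S_1$. Since $S_j=\varsigma_j|S_j|$,
\[
\det(1-\bM)=\det(1-WS_2W^*S_1)=\det(1-\varsigma_1\varsigma_2TT^*),\qquad T=|S_1|^{1/2}W|S_2|^{1/2}.
\]
The norm of $T$ is continuous in $k$ and tends to zero at infinity, and the determinant never vanishes. So $\norm T<1$ if $\varsigma_1\varsigma_2=1$. For either sign it follows that
\[
-\varsigma_1\varsigma_2\,\Xi(\rmi k)\ge\sum_n\log\big(1+s_n(T)^2\big),
\]
where $s_n$ denotes the singular values.

Put $D_j=1_{\Omega_j}\nabla G_0$ and $P_j=1-1_{\Omega_j}$. By Lemma \ref{lem:definite} there are contractions $V_j$ with $\theta^{1/2}D_jP_j=V_j|S_j|^{1/2}P_j$. As $W=P_1WP_2$, the operator $Z=D_1WD_2^*$ satisfies $\theta Z=V_1TV_2^*$. Hence $s_n(T)\ge\theta s_n(Z)$. Two applications of $G_0C_jG_0=\chi_jG_0-G_0\chi_j$ give $G_0WG_0=-\chi_1G_0\chi_2$. Thus $Z=-1_{\Omega_1}\nabla G_0\nabla^*1_{\Omega_2}$, and in particular $\norm Z\le1$. Since $\log(1+t)\ge t/2$ on $[0,1]$, the sum above is at least $\frac{\theta^2}2\sum_ns_n(Z)^2$. Expressing this Hilbert--Schmidt norm through the kernel of $Z$ gives the claim.
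\end{proof}

\section{Proof of main theorems.}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By Proposition \ref{prop:integrated},
\begin{equation}\label{eq:bochner}
-\frac{2\sin(\pi s)}\pi\int_m^\infty k\,(k^2-m^2)^s\,\Rrel(k)\,\der k
\end{equation}
converges as a Bochner integral in the trace class, and its trace norm is at most $C\Gap(\sigma,\vartheta m)$. By Proposition \ref{prop:representation} it extends $R_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
The statements about $\bM$ are contained in Lemma \ref{lem:M} and Proposition \ref{prop:det}. Take the trace of \eqref{eq:bochner} and write $(k^2-m^2)^s=2s\int_m^kt(t^2-m^2)^{s-1}\der t$. The resulting double integral converges absolutely by Proposition \ref{prop:integrated}. Interchanging the integrations and using \eqref{eq:Xi} gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower} and Corollary \ref{cor:iff}]
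Fix $1<\vartheta'<\vartheta$. Choose $\epsilon$ so small that $(1-\epsilon)\vartheta\ge\vartheta'$ and Proposition \ref{prop:local} holds with $\vartheta'$. Let $y_\nu$ be the necks from Lemma \ref{lem:necks}, and let $u_\nu,v_\nu$ be the corresponding unit vectors. The balls $B(y_\nu,2\ell_\nu)$ are disjoint, so $(u_\nu)$ and $(v_\nu)$ are orthonormal systems. Therefore
\[
\norm{R_s}_1\ge\sum_\nu|\langle R_su_\nu,v_\nu\rangle|\ge c\sum_\nu\ell_\nu^{-2\sigma}e^{-\vartheta'm\ell_\nu}\ge c\,\Gap(\sigma,\vartheta m).
\]
The corollary is the case $m=0$ of this bound and of Theorem \ref{thm:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
The upper bound follows from Theorem \ref{thm:upper}. By scaling and rotation invariance, $\int_0^\infty k^{2s-1}|\nabla^2g_k(x)|^2\der k=c|x|^{-2d-2s}$ with $c>0$. Theorem \ref{thm:trace} and Proposition \ref{prop:pair} thus give
\[
-\varsigma_1\varsigma_2\tr R_s\ge c\int_{\Omega_1}\int_{\Omega_2}|x-y|^{-2d-2s}\,\der y\,\der x .
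\]
Apply Lemma \ref{lem:necks} with $\epsilon=10^{-3}$. As in \eqref{eq:balls}, each of the disjoint balls $B(y_\nu,2\ell_\nu)$ contains a ball of radius $\theta\epsilon\ell_\nu$ in $\Omega_1$ and one in $\Omega_2$. The double integral is therefore at least $c\sum_\nu\ell_\nu^{-2s}\ge c\,\Gap(s,0)$.
\end{proof}

\section{Computations for bounded bodies and deformed plates.}

\subsection{Bodies in front of a wall.}
Consider a stable configuration in which $K_1$ is an arbitrary closed set, for example a half-space, and $K_2,\dots,K_M$ have diameter at most $D$. Then $\ell\ge\min_{i\ge2}\max(\delta,d_i)$, and for $i\geq2$ the set $\{d_i\le r\}$ has volume at most $C(D+r)^d$. The trace formula therefore holds for all $\Re s>0$ and $m\ge0$, and
\[
\norm{R_s}_1\le C_{d,s}\,(M-1)\,(1+D/\delta)^d\,\delta^{-2\Re s}.
\]
In particular the Casimir energy grows at most linearly with the number of bodies, whatever their shapes, positions and boundary conditions.

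\subsection{Deformed plates.}
Let $d\ge2$ and $m=0$. Let $h_1,h_2$ be Lipschitz functions on $\R^{d-1}$ such that $h=h_2-h_1$ has a positive lower bound, and put
\[
\Omega_1=\{x_d<h_1(x')\},\qquad\Omega_2=\{x_d>h_2(x')\}.
\]
With any of the conditions (D), (N), or (T) with $a_i\ne1$, this configuration is $\theta$-thick, and $\theta$ depends only on $d$, the Lipschitz constants and the $a_i$. Since $\ell(x)\asymp h(x')+\dist(x_d,[h_1(x'),h_2(x')])$,
\[
\Gap(\sigma,0)\asymp\int_{\R^{d-1}}h(x')^{1-d-2\sigma}\,\der x' .
\]
Hence $R_{1/2}$ is trace class exactly when $\int h^{-d}<\infty$, and the modulus of the Casimir energy is then comparable to this integral. For $h(x')=(1+|x'|)^\beta$ with $0<\beta\le1$, and for $\Re s>0$, $s\notin\N$, the operator $R_s$ is trace class if and only if
\[
\Re s>\frac{(d-1)(1-\beta)}{2\beta}.
\]

\appendix

\section{Interior estimates.}

\begin{lemma}\label{lem:interior}
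Let $0<\vartheta<1$ and $k\in\Sigma$. If $w\in L^2(B(x,r))$ solves $Lw=0$, then
\[
|\partial^\alpha w(x)|\le C_{d,\alpha,\vartheta}\,r^{-|\alpha|-d/2}e^{-\vartheta r\Re k}\norm w_{L^2(B(x,r))}.
\]
\end{lemma}

\begin{proof}
We may assume $x=0$ and $r=1$. For $|k|\le1$ this is interior elliptic regularity. For $|k|\ge1$ choose $\vartheta<\vartheta'<1$ and $\zeta\in C_c^\infty(B(0,1))$ equal to one on $B(0,\vartheta')$. Then $\zeta w=g_k*[-\Delta,\zeta]w$. The large argument asymptotics of Bessel functions show that every derivative of $g_k$ is $O(|k|^Ne^{-\vartheta'\Re k})$ on $\{\vartheta'\le|y|\le1\}$, for some $N$. One integration by parts gives $|\partial^\alpha w(0)|\le C|k|^Ne^{-\vartheta'\Re k}\norm w_{L^2(B(0,1))}$. The power of $|k|$ is absorbed because $|k|\le2\Re k$.
\end{proof}

\section{A Laplace integral.}

\begin{lemma}\label{lem:laplace}
Let $\sigma=\Re s>0$. There is $\gamma_0=\gamma_0(s)>0$ such that for $0<\gamma\le\gamma_0$ and $k_0,C_0,P\ge1$ there is $n_0\in\N$ with the following property. If a real continuous function $H$ satisfies \eqref{eq:H}, $m\ge0$ and $n\ge\max(n_0,\sqrt\gamma\,m)$, then
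\[
\Big|\int_m^\infty k^3(k^2-m^2)^{n+s}H(k)\,\der k\Big|\ge(n/e)^{2n}e^{-m}.
\]
\end{lemma}

\begin{proof}
The function $\Phi(k)=n\log(k^2-m^2)-k$ is concave on $(m,\infty)$. Its maximum $\Phi_*$ is attained at $k_*=m+t_*$, where $n/t_*+n/(t_*+2m)=1$. Thus $n\le t_*\le2n$. Moreover
\begin{equation}\label{eq:Phi}
e^{\Phi_*}\ge e^{\Phi(m+n)}\ge n^{2n}e^{-m-n}.
\end{equation}
Write $k=m+\tau t_*$. Bounding $\log(k+m)$ by its tangent at $k_*$, and assuming $\gamma\le1/4$, we find
\[
\Phi(k)\le\Phi_*+n(\log\tau-\tau+1),\qquad\gamma k\le\sqrt\gamma\,n(1+\tau).
\]
The quotient $(k^2-m^2)/(k_*^2-m^2)$ lies between $\tau$ and $\tau^2$. So there is $\beta\in(0,1/2)$, depending only on $s$, such that its $s$-th power has argument in $[-\pi/3,\pi/3]$ for $|\tau-1|\le\beta$. Choose $\alpha\in(0,1)$ with $\log\tau-\tau+1\le-\alpha(1+\tau)$ for $|\tau-1|\ge\beta$, and put $\gamma_0=(\alpha/10)^2$. Let $n_0$ be large. We split the integral into three parts.

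If $|\tau-1|\le\beta$, then $k\ge n/2\ge k_0$ and $H(k)>0$. This region contains $[k_*,k_*+1]$, where $\Phi\ge\Phi_*-1$, $\gamma k\le0.3\alpha n$ and $k^3(k^2-m^2)^\sigma\ge1$. By the choice of $\beta$, its contribution has modulus at least $\frac12e^{\Phi_*-1-0.3\alpha n}$.

The region where $|\tau-1|>\beta$ and $k\ge k_0$ contributes at most
\[
2n\,e^{\Phi_*}\int_0^\infty\Big(\frac{n(1+\tau)}{\sqrt\gamma}\Big)^{3+2\sigma}e^{-0.9\alpha n(1+\tau)}\,\der\tau\le C_{s,\gamma}\,e^{\Phi_*-0.5\alpha n}.
\]

The region $m<k<k_0$ occurs only if $m<k_0$. For $n\ge P$ it contributes at most $C_0k_0^{2n+4+2\sigma}$, which by \eqref{eq:Phi} is at most $e^{\Phi_*-n}$ for large $n$.

For large $n_0$ the whole integral therefore has modulus at least $e^{\Phi_*-n}$, and \eqref{eq:Phi} completes the proof.
\end{proof}

\section{Trace-class operators.}

The following is a special case of Rotfel'd's inequality \cite{Ro}. Its use for resolvent differences at low energy is in the spirit of the estimates of Birman, Koplienko and Solomyak for fractional powers \cite{BKS}.

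\begin{lemma}\label{lem:rank}
Let $T=\sum_\nu T_\nu$ in the weak sense, where each $T_\nu$ has rank at most one, and let $b>0$ with $\norm T\le b$. Then $\norm T_1\le\sum_\nu\min(b,\norm{T_\nu})$.
\end{lemma}

\begin{proof}
Assume that the right-hand side is finite. Then only finitely many terms, say $r$, have $\norm{T_\nu}>b$. Let $\Pi$ be the orthogonal projection onto the span of their ranges. Then $\norm{\Pi T}_1\le rb$, and $\norm{(1-\Pi)T}_1$ is at most the sum of the norms of the remaining terms.
\end{proof}

\end{document}
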